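\documentclass[aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\F}{{\cal F}}

\begin{document}
\title{Optimal $N\rightarrow M$ phase-covariant cloning machines in any dimension and their implementation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetrizing a qubit with entangled pairs realizes the optimal $1\rightarrow M$ phase-covariant cloning machine (PQCM) for odd $M$, but not for even $M$ or for several inputs. We show that a filter followed by symmetrization with one Dicke state attains the highest single-copy fidelity of any probabilistic machine, for all $N<M$ and every dimension $d$. Its success probability is bounded below independently of $M$. The proof rests on a comparison inequality between occupation shifts, which also applies to deterministic machines. For these we obtain the optimal $1\rightarrow M$ fidelity in closed form for all $M$ and $d$, the exact $N\rightarrow M$ optimum when $M-N\geq dN(N+2)$, and the sharp large-$N$ infidelity uniformly in $M$. The last is $(d-1)/N^{3}$ for one additional copy. Linear-optical schemes are given for one input qudit and for any number of input qubits.
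\end{abstract}

\maketitle

An unknown quantum state cannot be copied exactly \cite{Woot82}, and the quality of approximate copies depends on what is known about it beforehand. With no prior knowledge, the best machine turning $N$ qudits of dimension $d$ into $M>N$ has single-copy fidelity $\F_{univ}=1-\frac{(M-N)(d-1)}{M(N+d)}$. It is obtained by symmetrizing the inputs with maximally mixed ancillas \cite{Wern98,Keyl99}. A phase-covariant cloning machine (PQCM) \cite{Brus00} only has to copy the equatorial states $\ket{\phi}=d^{-1/2}\sum_{j=1}^{d}e^{i\phi_j}\ket{j}$, and can do better. Throughout we write
\[
K=M-N=kd+r,\qquad 0\leq r<d,\qquad \kappa=K/d .
\]

The optimal single-copy fidelity of the PQCM has been reported for qubits and for $1\rightarrow M$ qutrits \cite{Fan01,DAri03}, for $1\rightarrow 2$ qudits \cite{Fan03}, and for qudits with $r=0$ \cite{Busc05}. The derivations in Refs.~\cite{DAri03,Busc05} assume that the output lies in the symmetric subspace, and Ref.~\cite{Busc05} also imposes trace preservation on each covariant block separately. Recently Herasymenko {\it et al.} \cite{Hera26} found the optimal \emph{global} fidelity for all $N,M,d$. They proved that the added particles should be spread as evenly as possible over the $d$ levels. The two criteria select different machines already for qubits \cite{DAri03}, so their result does not settle the single-copy problem. For probabilistic machines, Fiur\'a\v{s}ek \cite{Fiur04} gave a general eigenvalue formula and evaluated it for the global fidelity of equatorial qubits.

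As for implementations, Sciarrino and De Martini \cite{Scia07} realized the optimal $1\rightarrow M$ qubit PQCM for odd $M$ by symmetrizing the input with $(M-1)/2$ entangled pairs. They noted that their probabilistic schemes do not cover even $M$ and are not optimal for $N>1$.

The present article removes both restrictions, in every dimension. Let $\F_{prob}$ and $\F_{det}$ be the optimal single-copy fidelities of probabilistic and of deterministic machines, with no assumption on their structure. We prove the following.
\begin{itemize}
\item[({\bf a})] For all $N,M,d$, the value $\F_{prob}$ is given by Eq.~(\ref{Fprob}) and is attained by a filter and one symmetrization. For $N=1$ it equals $\F_{det}$ and has the closed form (\ref{F1M}).
\item[({\bf b})] The formula of Ref.~\cite{Busc05}, continued to non-integer $\kappa$, is an upper bound on $\F_{det}$ for all $N,M,d$.
\item[({\bf c})] For $k\geq N(N+2)$ and every $r$, the optimal deterministic machine is a fixed point of the explicit iteration (\ref{iter}).
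\item[({\bf d})] For fixed $d$ and $N\rightarrow\infty$, uniformly in $M>N$,
\begin{equation}
1-\F_{det}=\frac{(d-1)K_*^{2}}{4NM^{2}}\,\bigl(1+o(1)\bigr),\qquad K_*=K+\frac{r(d-r)}{d-1}. \label{asym}
\end{equation}
\end{itemize}
Section I treats the $2\rightarrow4$ qubit machine. Section II gives the general device, and Section III proves ({\bf a})--({\bf d}). Section IV describes the optical schemes.

\section{Realization of the 2$\rightarrow$4 phase-covariant cloning machine}

Let $\ket{n_1,n_2}$ be the normalized symmetric state with $n_j$ qubits in level $j$. Two copies of an equatorial qubit form the state $\frac12\ket{2,0}+\frac{1}{\sqrt2}e^{i\phi}\ket{1,1}+\frac12e^{2i\phi}\ket{0,2}$. Following Ref.~\cite{Scia07}, append the entangled pair $\ket{1,1}$ and apply the symmetric projector $\Pi^4$. This acts as
\[
\ket{2,0}\rightarrow\sqrt{1/2}\,\ket{3,1},\qquad
\ket{1,1}\rightarrow\sqrt{2/3}\,\ket{2,2},\qquad
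\ket{0,2}\rightarrow\sqrt{1/2}\,\ket{1,3}.
\]
A normalized output with amplitudes of moduli $(\alpha,\beta,\alpha)$ has fidelity $\frac12+\frac{\sqrt6}{2}\alpha\beta$. Here $\alpha^2=3/14$ and $\beta^2=4/7$, so $\F=13/14\simeq0.929$.

The projection gives too much weight to the central term. To correct this, first multiply the input component $\ket{1,1}$ by $\sqrt3/2$. All three amplitudes are then transmitted equally. The device succeeds with probability $1/2$ and has $\F=\frac12+\frac{\sqrt3}{4}\simeq0.933$, the value of Refs.~\cite{Fan01,DAri03}. In the general case the work lies in finding which ancilla and which filter are best.

\section{General approach: N$\rightarrow$M device}

An occupation vector $n$ has $d$ non-negative integer entries with total $|n|$, and $\ket{n}$ is the corresponding Dicke state. The unit vectors are $e_i$. The input is
\[
\ket{\phi}^{\otimes N}=\sum_{|n|=N}\sqrt{p_n}\,e^{in\cdot\phi}\ket{n},\qquad p_n=\frac{N!}{d^N\,n_1!\cdots n_d!}.
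\]
A machine is any completely positive, trace non-increasing map from the span of these states to $M$ qudits. It is deterministic if it preserves the trace. Its fidelity $\F$ is the overlap of a randomly chosen clone with $\ket{\phi}$, for uniformly random phases, conditioned on success.

We first reduce to a normal form. The block structure is familiar \cite{DAri03}, and the following argument shows that a symmetric output need not be assumed. Let $R_x$ be the Kraus operators, and let $Q_o$ project on all output strings with occupation $o$. For each \emph{shift} $t\in\mathbb{Z}^d$ with $\sum_it_i=K$, put
\[
\chi_t(n)=\sqrt{p_n}\,\bigoplus_x Q_{n+t}R_x\ket{n},\qquad v_t(n)=\|\chi_t(n)\| .
\]
The function $v_t$ is \emph{admissible} for $t$: it is non-negative and vanishes unless $n\geq0$ and $n+t\geq 0$. The success probability is $\sum_t\|v_t\|^2$, and
\begin{equation}
\sum_t v_t(n)^2\leq p_n, \label{constraint}
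\end{equation}
with equality for a deterministic machine.

Let $E_{ij}$ be the sum of $\ket{i}\bra{j}$ over the clones. The sum of $\ket{\phi}\bra{\phi}$ over the clones is $d^{-1}(M+\sum_{i\neq j}e^{i(\phi_i-\phi_j)}E_{ij})$. In the expectation value of the second part, the phase average leaves only the terms $\langle\chi_t(n+e_i-e_j),E_{ij}\chi_t(n)\rangle$. The nonzero block of $E_{ij}Q_o$ is a $0$--$1$ matrix with column sums $o_j$ and row sums $o_i+1$. Its norm is therefore $\sqrt{o_j(o_i+1)}$, and it is attained on Dicke states. Hence
\begin{equation}
\F\leq\frac1d+\frac{1}{dM}\,\frac{\sum_t\langle v_t,H_tv_t\rangle}{\sum_t\|v_t\|^2}, \label{F}
\end{equation}
where
\begin{equation}
(H_tv)(n)=\sum_{i\neq j}\sqrt{(n_i+t_i+1)(n_j+t_j)}\;v(n+e_i-e_j). \label{H}
\end{equation}
Conversely, any admissible family obeying (\ref{constraint}) gives equality in (\ref{F}) through the Kraus operators
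\begin{equation}
R_t=\sum_n\frac{v_t(n)}{\sqrt{p_n}}\,\ket{n+t}\bra{n}. \label{kraus}
\end{equation}
For these machines the success probability and the fidelity are the same for all phases and all clones. Our optima are thus also worst-case optima.

A shift $s$ is \emph{balanced} if $s_i=k+1$ on a set $S$ of $r$ levels and $s_i=k$ elsewhere. We use the labels $s$ and $S$ interchangeably. Any machine that uses only balanced shifts can be built by symmetrization. Counting strings gives
\begin{equation}
\Pi^M\bigl(\ket{n}\otimes\ket{s}\bigr)=\sqrt{h_s(n)}\,\ket{n+s},\qquad
h_s(n)=\binom{M}{N}^{-1}\prod_i\binom{n_i+s_i}{n_i}. \label{sym}
\end{equation}
Since $s_i\geq k$, since $(k+j)/j$ is non-increasing in $j$, and since $K+j\leq d(k+j)$ for $j\geq1$,
\begin{equation}
h_s(n)\geq P_0:=\prod_{j=1}^N\frac{k+j}{K+j}\geq d^{-N}. \label{P0}
\end{equation}
The diagonal filters
\begin{equation}
D_S=\sum_n\sqrt{\frac{P_0}{h_s(n)\,p_n}}\;v_S(n)\,\ket{n}\bra{n} \label{filter}
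\end{equation}
therefore satisfy $\sum_SD_S^\dagger D_S\leq I$. The device applies this measurement to the input. On outcome $S$ it appends the ancilla $\ket{s}$ and projects with $\Pi^M$. Its Kraus operators are exactly $\sqrt{P_0}\,R_s$.

A deterministic balanced machine is thus reproduced with probability at least $d^{-N}$. A machine with a single shift can be scaled so that $\|v\|^2=d^{-N}\leq\min_np_n$, and it then succeeds with probability at least $d^{-2N}$. Neither bound depends on $M$. By comparison, symmetrizing one qubit with $k$ separate pairs, as in Ref.~\cite{Scia07}, succeeds with the exponentially small probability $\frac{k+1}{2k+1}\,2^k\binom{2k}{k}^{-1}$.

\section{Optimality of the balanced ancillas}

As in Ref.~\cite{Hera26}, we show that a bound saturated by balanced shifts holds for all other shifts. For the global fidelity each shift contributes a form of rank one. Here it contributes the hopping matrix (\ref{H}), and a different comparison argument is needed.

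Let $A_t$ map functions on occupation vectors of total $N$ to functions on those of total $N+1$:
\begin{equation}
(A_tu)(m)=\sum_i\sqrt{m_i+t_i}\;u(m-e_i).
\end{equation}
Terms with $u(m-e_i)=0$ are omitted. Expanding the square gives, for admissible $u$,
\begin{equation}
\|A_tu\|^2=\langle u,H_tu\rangle+(M+d)\|u\|^2. \label{factor}
\end{equation}
The advantage of $A_t$ is that each of its entries depends on only one component of $t$. These formulas also make sense for a real shift $s\geq0$ with $\sum_is_i=K$, and we put $T_s=A_s^{T}A_s=H_s+M+d$.

Fix two levels $a\neq b$. A \emph{line} is a set of occupation vectors in which $n_a+n_b=L$ and all other entries are fixed. We label its points by $x=n_a-n_b\in\{-L,-L+2,\dots,L\}$, and intervals $[\alpha,\beta]$ are taken in steps of two. A function $f\geq0$ \emph{leans toward $a$} if, on every line,
\begin{equation}
f(x-2)\leq f(x)\quad\text{and}\quad f(x)\leq f(-x)\qquad\text{for }x\leq0. \label{lean}
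\end{equation}
Leaning toward $b$ is the mirror image. Condition (\ref{lean}) holds if and only if, on every line, $f$ is a non-negative combination of indicators of intervals with $\alpha+\beta\geq0$. Indeed, these indicators satisfy (\ref{lean}). Conversely, $f(-|x|)$ is a non-negative combination of centered intervals, and $f(x)-f(-|x|)$ is non-negative and supported on $x>0$.

For real $s\geq0$ write $(n+s)!=\prod_i\Gamma(n_i+s_i+1)$ and
\[
v^{\pm}(n)=v(n)\,[(n+s)!]^{\pm1/2}.
\]
We call $v$ \emph{$s$-regular} if, for every ordered pair $(a,b)$ with $s_a\geq s_b$, the function $v^+$ leans toward $a$ and $v^-$ leans toward $b$. The definition applies to any total $|n|$. The $s$-regular functions form a closed convex cone.

\medskip\noindent{\bf Lemma 1.} {\it For any total $|n|$, the maps $A_s$ and $A_s^T$ preserve $s$-regularity.}

\smallskip\noindent{\it Proof.} By substitution,
\begin{align*}
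(A_sv)^+(m)&=\sum_i(m_i+s_i)\,v^+(m-e_i), & (A_sv)^-(m)&=\sum_iv^-(m-e_i),\\
(A_s^Tw)^+(n)&=\sum_iw^+(n+e_i), & (A_s^Tw)^-(n)&=\sum_i(n_i+s_i+1)\,w^-(n+e_i).
\end{align*}
Fix $(a,b)$ with $s_a\geq s_b$. A term with $i\neq a,b$ copies a line of the same length with a constant non-negative coefficient, so it preserves leaning.

Apply the two terms $i=a,b$ to the indicator of $[\alpha,\beta]$. In all four maps the result is constant on $[\alpha+1,\beta-1]$, takes values between zero and that constant at the ends $\alpha-1$ and $\beta+1$, and vanishes elsewhere. For $A_s^T$ an end may fall just outside the line. We then evaluate the same formula there and delete the extra points afterwards, which preserves (\ref{lean}). The result is a non-negative combination of the indicators of $[\alpha+1,\beta-1]$, of $[\alpha-1,\beta+1]$, and of the translate of $[\alpha,\beta]$ by one unit toward the higher end.

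The number $\alpha+\beta$ is even. If it is nonzero, the center of the translate does not cross the origin. If it is zero, the two ends are equal in the maps with unit coefficients. In $(A_sv)^+$ the right end exceeds the left one by $s_a-s_b$, and in $(A_s^Tw)^-$ the left end exceeds the right one by $s_a-s_b$. In every case the required leaning is preserved. $\square$

\medskip\noindent{\bf Lemma 2.} {\it Let $s\geq0$ be real with $\sum_is_i=K$. Let $v>0$ be $s$-regular and put $\Lambda(n)=(T_sv)(n)/v(n)$. Let $t$ be a shift such that
\begin{equation}
s_a\geq s_b\quad\text{whenever}\quad t_a>s_a\ \text{and}\ t_b<s_b. \label{order}
\end{equation}
Then every $u$ admissible for $t$ satisfies $\|A_tu\|^2\leq\sum_n\Lambda(n)u(n)^2$.}

\smallskip\noindent{\it Proof.} Put $w=A_sv>0$ and $\delta=t-s$. Consider the graph whose vertices are the occupation vectors $n$ of total $N$ and $m$ of total $N+1$, with an edge $e=(n,n+e_i)$ of color $i$ for all $n$ and $i$. To this edge assign $y_e=n_i+s_i+1$, $\delta_e=\delta_i$, and the mass
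\[
\omega_e=\frac{v(n)\,w(n+e_i)}{\sqrt{y_e}}=v^+(n)\,w^-(n+e_i).
\]
By the definitions of $\Lambda$ and $w$,
\begin{equation}
\sum_{e\ni n}y_e\omega_e=\Lambda(n)v(n)^2,\qquad \sum_{e\ni m}y_e\omega_e=w(m)^2. \label{rows}
\end{equation}

{\it Step 1.} Suppose $s_a\geq s_b$. We claim that the mass of each edge of color $a$ or $b$ can be divided between its endpoints so that every vertex receives at least as much mass of color $b$ as of color $a$.

These edges form disjoint paths. Each path alternates between a line of total $N$ and a line of total $N+1$, and its vertices have consecutive labels. From a vertex $x$ of total $N$, color $a$ leads to $x+1$ and color $b$ leads to $x-1$. The mass is bilinear in $(v^+,w^-)$, and $w$ is $s$-regular by Lemma 1. It thus suffices to treat the case in which $v^+$ and $w^-$ are the indicators of $[\alpha,\beta]$ and $[\alpha',\beta']$, with $\alpha+\beta\geq0\geq\alpha'+\beta'$.

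The edges of nonzero mass are then the $(x,x+1)$ with $\max(\alpha,\alpha')-1\leq x\leq\min(\beta,\beta')$. If there are any, they form a run of unit masses with alternating colors. The endpoints of the two intervals have opposite parities, so $\alpha>\alpha'$ or $\beta>\beta'$. In the first case the leftmost edge of the run has color $b$, and in the second case the rightmost one does. Pair each edge of color $a$ with its neighbor on that side, and give both masses to their common vertex. An edge left over has color $b$ and may be divided arbitrarily. This proves the claim.

{\it Step 2.} Let $\Delta$ be the sum of the positive $\delta_i$, which is also the sum of the moduli of the negative ones. By (\ref{order}), Step 1 applies to every pair with $\delta_a>0>\delta_b$. For such a color $a$, average its divisions over $b$ with weights $|\delta_b|/\Delta$. For such a color $b$, average over $a$ with weights $\delta_a/\Delta$. Edges with $\delta_e=0$ are divided arbitrarily. Let $\theta_{e,z}\in[0,1]$ be the resulting fraction of $\omega_e$ given to the endpoint $z$. Summing the inequalities of Step 1 with weights $\delta_a|\delta_b|/\Delta$ gives
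\begin{equation}
\sum_{e\ni z}\delta_e\,\theta_{e,z}\,\omega_e\leq0\qquad\text{at every vertex }z. \label{div}
\end{equation}

{\it Step 3.} Put $q(n)=u(n)/v(n)$ and $q(m)=(A_tu)(m)/w(m)$. If $y_e+\delta_e<0$, then $q$ vanishes at both ends of $e$, because $u$ is admissible. Otherwise $y_e+\theta\delta_e\geq0$ for all $\theta\in[0,1]$, and
\[
(y_e+\theta\delta_e)\bigl(y_e+(1-\theta)\delta_e\bigr)=y_e(y_e+\delta_e)+\theta(1-\theta)\delta_e^2\geq y_e(y_e+\delta_e).
\]
The arithmetic-geometric mean inequality, followed by (\ref{rows}) and (\ref{div}), now gives
\begin{align*}
2\|A_tu\|^2&=\sum_{e=(n,m)}2\,\omega_e\sqrt{y_e(y_e+\delta_e)}\;q(n)q(m)
\leq\sum_z q(z)^2\sum_{e\ni z}\omega_e\,(y_e+\theta_{e,z}\delta_e)\\
&\leq\sum_n\Lambda(n)u(n)^2+\|A_tu\|^2.\qquad\square
\end{align*}

Every shift $t$ satisfies (\ref{order}) with $s=(\kappa,\dots,\kappa)$. It also does so with a balanced $s$ whose set $S$ marks $r$ largest entries of $t$. A violation would require $a\notin S$ and $b\in S$ with $t_a\geq k+1>t_b$, which contradicts the choice of $S$.

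\subsection*{({\bf a}) Probabilistic machines, and machines with one input}

Let $s$ be balanced and let $\xi$ be the largest eigenvalue of $H_s$. Balanced shifts are permutations of each other, so $\xi$ does not depend on $S$. The matrix $T_s$ is non-negative and irreducible, with positive diagonal. Its normalized powers therefore take any positive vector to the positive eigenvector $v$, whose eigenvalue is $\xi+M+d$.

The function equal to $1$ on the single occupation vector of total zero is $s$-regular. Applying $A_s$ to it $N$ times gives a positive $s$-regular starting vector. By Lemma 1, $v$ is $s$-regular. Lemma 2 with the constant $\Lambda=\xi+M+d$ then gives $\langle u,H_tu\rangle\leq\xi\|u\|^2$ for every shift $t$ and every admissible $u$. By (\ref{F}), for all $N,M,d$,
\begin{equation}
\F_{prob}=\frac1d+\frac{\xi}{dM}. \label{Fprob}
\end{equation}
This is attained by the device of Section II with the single ancilla $\ket{s}$ and the filter built from $v$.

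For $N=1$, put $y_i=s_i+1$. The matrix $H_s$ has zero diagonal and off-diagonal entries $\sqrt{y_iy_j}$. Hence $v(e_i)\propto\sqrt{y_i}/(\xi+y_i)$ and $\sum_iy_i/(\xi+y_i)=1$. The $y_i$ take at most two values and sum to $M+d-1$, so
\[
\xi^2-G\xi-(d-1)(k+1)(k+2)=0,\qquad G=M+d-2k-4 .
\]
If all sets $S$ are used with equal weights, $\sum_Sv_S(e_i)^2$ does not depend on $i$. Equality in (\ref{constraint}) can then be arranged, and the machine is deterministic. Thus, with $k=\lfloor(M-1)/d\rfloor$,
\begin{equation}
\F_{det}^{1\rightarrow M}=\F_{prob}^{1\rightarrow M}=\frac1d+\frac{G+\sqrt{G^2+4(d-1)(k+1)(k+2)}}{2dM}. \label{F1M}
\end{equation}
This reproduces the known values for $d=2$ \cite{Fan01}, for $M=2$ \cite{Fan03} and for $r=0$ \cite{Busc05}. A small new case is $d=4$, $M=3$, where $\F=(9+\sqrt{33})/24\simeq0.614$, against $\F_{univ}=0.6$.

\subsection*{({\bf b}) A bound for all deterministic machines}

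Take $s=(\kappa,\dots,\kappa)$ and $v=\sqrt p$. Then $(v^\pm)^2\propto\prod_i\rho_\pm(n_i)$, where $\rho_\pm(j+1)/\rho_\pm(j)=(j+1+\kappa)^{\pm1}/(j+1)$ decreases with $j$. On every line both functions are therefore even in $x$ and non-increasing in $|x|$, so $v$ is $s$-regular. For a deterministic machine, Lemma 2 gives
\[
\sum_t\|A_tv_t\|^2\leq\sum_n\Lambda(n)p_n=\|A_s\sqrt p\|^2 .
\]
Let $\mathbb{E}$ denote the average over the occupation vector $l$ of $N-1$ independent uniformly random levels. Using $p_{l+e_i}=\Pr(l)\,N/[d(l_i+1)]$ in (\ref{H}), we find
\begin{equation}
\F_{det}\leq B(N,M):=\frac1d+\frac{N(d-1)}{dM}\,\mathbb{E}[\mu_1\mu_2],\qquad \mu_i=\sqrt{1+\frac{\kappa}{l_i+1}} . \label{B}
\end{equation}
For $r=0$ the isometry $\ket{n}\rightarrow\ket{n+s}$ attains this bound. The machine of Ref.~\cite{Busc05} is therefore optimal without the assumptions made there. For $r\neq0$ one can produce $M'=N+(k+1)d$ clones and discard the surplus, so $B(N,M')\leq\F_{det}\leq B(N,M)$.

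Post-selection can raise the single-copy fidelity when $N>1$. For $3\rightarrow5$ qubits, Eq.~(\ref{B}) gives $\F_{det}=\frac12+\frac{9+4\sqrt6}{40}\simeq0.9699$, while Eq.~(\ref{Fprob}) gives $\F_{prob}=\frac12+\frac{3+\sqrt{41}}{20}\simeq0.9702$.

\subsection*{({\bf c}) The exact deterministic machine for $k\geq N(N+2)$}

Start from $v_S(n)^2=p_n/\binom dr$ and iterate the map
\begin{equation}
v_S'(n)=\frac{(T_sv_S)(n)}{\Lambda(n)},\qquad \Lambda(n)^2=\frac{1}{p_n}\sum_S(T_sv_S)(n)^2 . \label{iter}
\end{equation}
We show that for $k\geq N(N+2)$ the fidelity increases to $\F_{det}$, and that every limit point is an optimal machine.

Let ${\cal K}$ be the set of non-negative families $(v_S)$ with the following three properties. They satisfy $\sum_Sv_S(n)^2=p_n$. They are invariant under simultaneous permutation of the levels in $S$ and in $n$. Finally, with $y_i=n_i+k+1$,
\begin{equation}
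y_b\,v_{S'}(n)^2\leq y_a\,v_S(n)^2,\qquad y_b\,v_S(n)^2\leq y_a\,v_{S'}(n)^2 \label{sandwich}
\end{equation}
whenever $a\in S$, $b\notin S$, $n_a\geq n_b$, and $S'$ is $S$ with $a$ replaced by $b$. The set ${\cal K}$ is compact and contains the starting family.

{\it Every member $v_S$ of a family in ${\cal K}$ is $s$-regular.} Consider first the inequalities that compare $x$ with $-x$. For $s_a=s_b$ they are equalities, by permutation invariance. For $s_a>s_b$ they are exactly (\ref{sandwich}), because exchanging $n_a$ and $n_b$ amounts to replacing $S$ by $S'$, and $(n+s)!/(n+s')!=y_a/y_b$.

It remains to check monotonicity. Any two sets $S$ differ by disjoint exchanges, and in (\ref{sandwich}) we have $y_a/y_b\leq e^{n_a/(k+1)}$. Hence
\[
e^{-\sigma}\leq\binom dr\frac{v_S(n)^2}{p_n}\leq e^{\sigma},\qquad\sigma=\frac{N}{k+1}.
\]
In particular $v_S>0$. Let $s_a\geq s_b$. For $1\leq j=n_a\leq n_b$,
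\[
\frac{v_S^+(n-e_a+e_b)^2}{v_S^+(n)^2}\leq e^{2\sigma}\,\frac{n_a(n_b+s_b+1)}{(n_b+1)(n_a+s_a)}
\leq e^{2\sigma}\,\frac{j\,(j+s_a+1)}{(j+1)(j+s_a)}\leq\frac{j}{j+1}\,e^{(2N+1)/(k+1)} .
\]
For $1\leq j=n_b\leq n_a$,
\[
\frac{v_S^-(n+e_a-e_b)^2}{v_S^-(n)^2}\leq e^{2\sigma}\,\frac{n_b(n_b+s_b)}{(n_a+1)(n_a+s_a+1)}\leq\frac{j}{j+1}\,e^{2\sigma}.
\]
In both cases $j\leq N/2$, so $\ln(1+1/j)\geq2/(2j+1)\geq2/(N+1)$. Since $k+1\geq(N+1)^2$, both ratios are at most one. This proves regularity.

{\it The iteration preserves ${\cal K}$.} It clearly preserves the normalization and the permutation invariance. By Lemma 1 each $T_sv_S$ is $s$-regular, so this family satisfies (\ref{sandwich}). Division by the common factor $\Lambda(n)$ does not affect those inequalities.

{\it Limit points are optimal.} The bounded quantity $\Phi(v)=\sum_S\|A_sv_S\|^2$ is convex in $v$, and $\sum_Sv_S'(n)^2=\sum_Sv_S(n)^2$. Therefore
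\[
\Phi(v')-\Phi(v)\geq2\sum_S\langle v_S'-v_S,\Lambda v_S'\rangle=\sum_{n,S}\Lambda(n)\,[v_S'(n)-v_S(n)]^2 .
\]
As $\Lambda\geq M+d$, the differences of successive iterates tend to zero. By continuity every limit point is a fixed point in ${\cal K}$. It satisfies $T_sv_S=\Lambda v_S$ with the same function $\Lambda$ for all $S$. Given any deterministic machine $(u_t)$, apply Lemma 2 to each $t$ with a balanced shift satisfying (\ref{order}). This yields
\[
\sum_t\|A_tu_t\|^2\leq\sum_n\Lambda(n)p_n=\Phi(v).
\]
The fixed point is thus optimal, and $\F_{det}=[\sum_n\Lambda(n)p_n-d]/(dM)$.

\subsection*{({\bf d}) Many input copies}

By passing to subsequences, it suffices to prove (\ref{asym}) when $K\rightarrow\infty$ with $N$ and when $K$ is fixed. Call $l$ typical if $|l_i-N/d|\leq N^{2/3}$ for all $i$. By Hoeffding's inequality, the other vectors have a total probability that decays faster than any power of $N$.

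{\it Growing $K$.} From $\mathbb{E}[1/(l_1+1)]=\frac dN[1-(1-1/d)^N]$ and (\ref{B}) we get the identity
\[
1-B=\frac{d-1}{dM}\left[K\Bigl(1-\frac1d\Bigr)^{N}+\frac N2\,\mathbb{E}\,\frac{\kappa^2(l_1-l_2)^2}{(l_1+1)^2(l_2+1)^2(\mu_1+\mu_2)^2}\right].
\]
For typical $l$ we have $(\mu_1+\mu_2)^2=4(M/N)(1+o(1))$, uniformly in $M$. For all $l$ this quantity is at least $4M/(dN)$. Since $\mathbb{E}(l_1-l_2)^2=2(N-1)/d$, the second term in the bracket is $dK^2(1+o(1))/(4NM)$. The first is negligible in comparison, because $M/K\leq N+1$. When $K\rightarrow\infty$, the ratios $K_*/K$, $(M'-N)/K$ and $M'/M$ tend to one. The bounds of part ({\bf b}) then give (\ref{asym}).

{\it Fixed $K$: attainability.} We use the machine that is optimal for the global fidelity \cite{Hera26}. In the present notation it is
\[
v_S(n)=\frac{f(n)}{\sqrt{(n+s)!}},\qquad f(n)^2\propto\frac{1}{Z(n)}\prod_h\frac{(n_h+k)!}{n_h!},\qquad Z(n)=\sum_S\prod_{h\in S}\frac{1}{n_h+k+1}.
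\]
Let $\hat a_i$ be the annihilation operator of level $i$, and put $\psi_t=\sum_nv_t(n)\ket{n+t}$. On $M$ particles, $\sum_{i<j}(\hat a_i-\hat a_j)^\dagger(\hat a_i-\hat a_j)=(d-1)M-\sum_{i\neq j}\hat a_i^\dagger\hat a_j$. Hence
\begin{equation}
1-\F=\frac{1}{dM}\sum_{i<j}\sum_S\|(\hat a_i-\hat a_j)\psi_s\|^2
=\frac{1}{dM}\sum_{i<j}\sum_{S}\sum_{l}\frac{[f(l+e_i)-f(l+e_j)]^2}{(l+s)!}. \label{dirichlet}
\end{equation}
Here $l$ runs over integer vectors of total $N-1$ with $l+s\geq0$, and $f$ vanishes outside its domain. Each summand is at most $2M(p_{l+e_i}+p_{l+e_j})$, so only typical $l$ matter.

Put $y_h=l_h+k+1$. Let $Z_j'$ be the $j$th elementary symmetric polynomial in the $d-2$ numbers $1/y_h$ of the levels outside the pair under consideration. Then
\begin{gather*}
\frac{f(l+e_j)^2}{f(l+e_i)^2}=\left[1+\frac{k\,(l_i-l_j)}{(l_j+1)\,y_i}\right]\frac{Z(l+e_i)}{Z(l+e_j)},\\
Z(l+e_i)-Z(l+e_j)=(l_i-l_j)\,\frac{(y_i+y_j+1)Z_{r-1}'+Z_{r-2}'}{y_iy_j(y_i+1)(y_j+1)}.
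\end{gather*}
We also have $k+\bigl[2\binom{d-2}{r-1}+\binom{d-2}{r-2}\bigr]/\binom dr=K_*/d$. For typical $l$ it follows that
\[
\frac{f(l+e_j)}{f(l+e_i)}-1=\frac{dK_*(l_i-l_j)}{2N^2}\,(1+o(1)),\qquad
\sum_S\frac{f(l+e_i)^2}{(l+s)!}=\frac Nd\,p_{l+e_i}\,(1+o(1)).
\]
Each pair $i<j$ thus contributes $K_*^2(1+o(1))/(2N^2)$ to the sum in (\ref{dirichlet}). This gives $1-\F=(d-1)K_*^2(1+o(1))/(4N^3)$.

{\it Fixed $K$: converse.} Take an optimal deterministic machine of the form (\ref{kraus}), and write $\langle\,\cdot\,\rangle=\sum_t\langle\psi_t,\,\cdot\,\psi_t\rangle$. Complete $\hat c_0=d^{-1/2}\sum_i\hat a_i$ to modes $\hat c_0,\dots,\hat c_{d-1}$ by a real orthogonal transformation. Then
\[
\epsilon:=M(1-\F_{det})=\sum_{j\geq1}\langle\hat c_j^\dagger\hat c_j\rangle ,
\]
and $M\epsilon\rightarrow0$ by the attainability part. Write $\hat a_i=\hat c_0/\sqrt d+\hat z_i$, so that $\sum_i\hat z_i=0$ and $\sum_i\hat z_i^2=\sum_{j\geq1}\hat c_j^2$.

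Put $X_i=\hat a_i^\dagger\hat a_i-M/d$ and $\tau_i=t_i-\kappa$. On $\ket{n+t}$ we have $X_i-\tau_i=n_i-N/d$. Equality in (\ref{constraint}) therefore implies
\begin{equation}
\langle|X|^2\rangle-2\langle\tau\cdot X\rangle+\langle|\tau|^2\rangle=N(d-1)/d. \label{variance}
\end{equation}
Since $M=\sum_j\hat c_j^\dagger\hat c_j$, every term of $X_i$ involves a mode $j\geq1$. The Cauchy-Schwarz inequality gives $|\langle\tau\cdot X\rangle|\leq C\sqrt{M\epsilon\langle|\tau|^2\rangle}$, with $C$ depending only on $d$. Since $t$ has integer entries, $|\tau|^2\geq r(d-r)/d$. Completing the square, the last two terms on the left of (\ref{variance}) sum to at least $r(d-r)/d-o(1)$.

Next expand $|X|^2=\sum_i\hat a_i^{\dagger2}\hat a_i^2+M-M^2/d$. The terms linear in $\hat z$ or $\hat z^\dagger$ cancel. Those containing both $\hat z^\dagger$ and $\hat z$ have expectation $O(M\epsilon)$, again by Cauchy-Schwarz. Also $\langle\hat c_0^{\dagger2}\hat c_0^2\rangle=M(M-1)+O(M\epsilon)$. Hence
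\[
\langle|X|^2\rangle=\frac{M(d-1)}{d}+\frac2d\,{\rm Re}\sum_{j\geq1}\langle\hat c_0^{\dagger2}\hat c_j^2\rangle+O(M\epsilon).
\]
Splitting $\hat c_0^{\dagger2}\hat c_j^2$ as $(\hat c_j^\dagger\hat c_0^2)^\dagger\hat c_j$ gives $|\langle\hat c_0^{\dagger2}\hat c_j^2\rangle|\leq M\sqrt{(1+\epsilon)\langle\hat c_j^\dagger\hat c_j\rangle}$. The sum over $j$ thus has modulus at most $M\sqrt{(d-1)\epsilon(1+\epsilon)}$. Inserting these estimates in (\ref{variance}), we find
\[
2M\sqrt{(d-1)\epsilon(1+\epsilon)}\geq(d-1)K+r(d-r)-o(1)=(d-1)K_*-o(1).
\]
So $\epsilon/M\geq(d-1)K_*^2(1-o(1))/(4M^3)$, which completes the proof of (\ref{asym}).

\section{Realization by linear optics}

Encode a qudit in $d$ internal modes of a photon, such as its polarization when $d=2$. A Dicke state is then a Fock state of a single spatial mode. The ancilla $\ket{s}$ is a product of number states with $k$ or $k+1$ photons each. The probabilities below are conditioned on the ancillas being available. As in Ref.~\cite{Scia07}, the clones leave in one spatial mode.

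Send the input and the ancilla to the two ports of a beam splitter of transmissivity $\eta=N/M$. Keep the events in which all $M$ photons leave through the port into which the input is transmitted. The amplitude for $\ket{n}\ket{s}\rightarrow\ket{n+s}$ is $[\eta^N(1-\eta)^K\prod_i\binom{n_i+s_i}{n_i}]^{1/2}$. By (\ref{sym}), this single beam splitter implements $\sqrt W\,\Pi^M$, where
\[
W=\binom MN\eta^N(1-\eta)^K=\frac{N^N}{N!}\prod_{j=K}^{M-1}\Bigl(\frac{j}{j+1}\Bigr)^{j}\geq\frac{N^Ne^{-N}}{N!}.
\]

For $N=1$ and any $d$, the filter is passive. The eigenvector of part ({\bf a}) is obtained by attenuating the amplitude of the $r$ levels in $S$ by the factor $(\xi+k+1)/(\xi+k+2)$. With $y_i=s_i+1$, the total success probability is
\[
\frac{W}{dM}\sum_i\frac{y_i\,(\xi+k+1)^2}{(\xi+y_i)^2}\geq W\,\frac{k+1}{M}\geq\frac{1}{e\,d}.
\]
For the first inequality, note that when $r>0$ the matrix $H_s$ has an entry $\sqrt{(k+1)(k+2)}$. Then $\xi^2\geq(k+1)(k+2)$, which makes every summand at least $k+1$. One attenuator and one beam splitter therefore attain (\ref{F1M}) for every $M$, even or odd. Bunching combined with filtering was demonstrated for $1\rightarrow2$ qubits in Ref.~\cite{Soub07}.

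For qubits and any $N$, the filter (\ref{filter}) depends only on the number $n_H\in\{0,\dots,N\}$ of horizontal photons. By interpolation it equals $C\prod_{j=1}^N(\alpha_j+\beta_jn_H)$, with complex coefficients scaled so that $\max(|\alpha_j|,|\beta_j|)=1/2$. Each factor can be produced by a measurement-induced nonlinearity \cite{Knil01,Sche03}. Couple the mode $H$ to an auxiliary mode through the transfer matrix
\[
\begin{pmatrix}1/2&\sqrt{\beta_j/2}\\ \sqrt{\beta_j/2}&\alpha_j\end{pmatrix}.
\]
Its entries have modulus at most $1/2$, so it is a contraction and extends to a passive network with additional vacuum modes. Inject one photon in the auxiliary mode, and detect one photon there and none in the additional modes. The amplitude of the signal is multiplied by $2^{-n_H}(\alpha_j+\beta_jn_H)$. Attenuating the vertical amplitude by $1/2$ turns $2^{-n_H}$ into the constant $2^{-N}$.

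Thus $N$ such stages implement the filter up to the factor $2^{-N^2}/C$. The product of the linear factors is a nonzero polynomial of degree at most $N$. By compactness, its largest modulus on $\{0,\dots,N\}$ is bounded below by a positive number depending only on $N$. The filter has norm at most one, so $|C|$ is bounded in terms of $N$. Hence $\F_{prob}$ is reached for all $N\rightarrow M$ qubit machines with Fock states, linear optics and photon counting, at a success probability bounded below independently of $M$.

\section{Conclusions}

A filter followed by symmetrization with a balanced Dicke state is the optimal probabilistic PQCM for all $N$, $M$ and $d$. This supplies the schemes for even $M$ and for $N>1$ that were missing in Ref.~\cite{Scia07}. The same comparison inequality determines the deterministic optimum when $N=1$, when $d$ divides $M-N$, and when $M-N\geq dN(N+2)$. For large $N$, Eq.~(\ref{asym}) gives the leading term for every $M$. One additional copy costs a single-copy infidelity of $(d-1)/N^3$, against $(d-1)/N^2$ for universal cloning.

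For each $N\geq2$ and each $d$, finitely many values of $M$ remain for which we have only bounded the deterministic optimum, namely those with $r\neq0$ and $k<N(N+2)$. We expect balanced shifts to be optimal there too, as Ref.~\cite{DAri03} states for qubits, but we have not proved it. We also make no claim that the success probabilities of the optical schemes are the largest possible.

\end{document}
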